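\documentclass[aps,prl,reprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Nonperturbative Solution of Stochastic Turbulence in the Limit of Large Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the randomly forced Navier--Stokes equation in the limit $d\to\infty$ without expanding in the coupling or in the forcing exponent $\varepsilon$. We prove that, at any positive viscosity, every Leray solution started from rest agrees with an explicit field up to a relative mean-square error $\mathcal O(1/d)$. The limiting response function relaxes to a single stationary form, which obeys the renormalization group scaling law for all $0<\varepsilon\le2$. Its correction exponent, $\omega=1+\varepsilon/3-\frac13\sqrt{9-30\varepsilon+13\varepsilon^2}$, reproduces the five known coefficients and departs from a recently conjectured closed form at sixth order. In this limit there is no obstruction to continuing the perturbative regime, and the flow selects no other.
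\end{abstract}

\maketitle

\textit{Introduction.---} The renormalization group (RG) theory of turbulence starts from the Navier--Stokes equation stirred by a Gaussian force with spectrum $D_0k^{4-d-2\varepsilon}$~\cite{FNS,AAV}. Its fixed point is under control at small $\varepsilon$, while stirring by the largest eddies corresponds to $\varepsilon=2$. Two things may go wrong in between. The perturbative fixed point may cease to be real or stable. Alternatively, the flow may select a state that the $\varepsilon$-expansion does not see, as functional RG studies suggest~\cite{Canet}. A summation of the series, even to all orders, can address only the first possibility.

Large dimension has long been regarded as a possible solvable limit. Fournier, Frisch and Rose found no drastic simplification of its diagrams~\cite{FFR}, and Yakhot argued from a closure ansatz that the pressure becomes subleading~\cite{Yakhot}. The correction exponent $\omega$ was calculated at $d=\infty$ to three and four loops in Refs.~\cite{A08,A24}. Recently Adzhemyan, Davletbaeva, Evdokimov and Kompaniets~\cite{A26} obtained
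\begin{equation}
\omega=2\varepsilon+\tfrac23\varepsilon^2+\tfrac{10}9\varepsilon^3+\tfrac{56}{27}\varepsilon^4+\tfrac{340}{81}\varepsilon^5+\dots
\label{five}
\end{equation}
and conjectured that
\begin{equation}
\omega=2\varepsilon+\frac{6\varepsilon^2-10\varepsilon^3}{9-30\varepsilon+22\varepsilon^2}.
\label{pade}
\end{equation}
The fixed point would then be unstable or complex on part of the interval $0<\varepsilon<2$, and the physical regime could lie on a separate branch.

In this Letter we exclude both possibilities at $d=\infty$ by working with the equation itself. The main result, Theorem 1, determines the velocity field for individual realizations of the force, at any Reynolds number, with an error bound. It assumes neither a closure nor regularity or uniqueness of the flow. To our knowledge it is the first rigorous large-$d$ solution of the model. Theorems 2 and 3 derive from it the stationary response and the exact $\omega$.

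Several ingredients have precedents. Constantin introduced diffusing Lagrangian labels~\cite{Const}. Bouchaud, M\'ezard and Parisi treated potential Burgers flow at $d=\infty$ with replicas~\cite{BMP}. Fyodorov and Khoruzhenko counted zeros of high-dimensional random vector fields through mean Jacobians~\cite{FK}. We also use the classical weak--strong energy estimate~\cite{Serrin}, the logarithmic Sobolev inequality~\cite{BGL}, and norm convergence of random matrices~\cite{HT,Schultz}.

\textit{Solution at large $d$.---} We work on the torus $(\mathbb R/2\pi\mathbb Z)^d$ with unit total measure, and write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and scalar product. The equation is
\begin{equation}
\partial_tv+P(v\cdot\nabla v)=\nu\Delta v+P\dot W,\qquad v(0)=0,
\label{ns}
\end{equation}
where $P$ is the transverse projector. The field $W=\sum_{m=1}^MW^{(m)}$ is a sum of independent centered Gaussian fields with
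\begin{equation}
\E\,W^{(m)}_i(t,x)W^{(m)}_j(t',0)=\delta_{ij}\min(t,t')D_mC_m(x).
\end{equation}
Here $C_m(x)$ is the average of $\cos(k\cdot x)$ over the shell $k\in\mathbb Z^d$, $k^2=m$. The weights $D_m\ge0$, not all zero, and the viscosity $\nu>0$ are fixed as $d\to\infty$. This fixes the energy input per component, as in Ref.~\cite{A08}.

A Leray solution is a weak solution for which $v-PW$ lies in $L^\infty_tL^2_x\cap L^2_tH^1_x$, is weakly continuous in time, and satisfies the energy inequality. Such solutions exist for every $d$ and every continuous path of $W$~\cite{Hopf}.

The force enters the limit through the function
\begin{equation}
F(R)=\sum_mD_me^{-mR/2}.
\end{equation}
For $0\le s\le t$, define $R(t,s)$ and $J(t,s)>0$ by
\begin{gather}
\partial_tR(t,s)=4\nu J(t,s),\qquad R(s,s)=0,\label{R}\\
J(t,s)=1+\int_0^t\kappa(s,r)^2\,b(t,r)^2J(t,r)\,dr,\label{J}
\end{gather}
where $\kappa(s,r)=t-\max(s,r)$ and $b^2=-2F'(R)$. We abbreviate Eq.~(\ref{J}) as $J=1+KJ$. Theorem 2 shows that this system has a unique global solution.

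Fix the final time $t$. From each point $y$, release a particle at rest into a smoothed force:
\begin{equation}
dX_s=V_s\,ds,\qquad dV_s=\big(e^{R(t,s)\Delta/4}dW_s\big)(X_s).
\label{particle}
\end{equation}
These particles do not interact, and the velocity of each is a Gaussian process.

\textbf{Theorem 1.} \emph{Fix $t>0$ and $\eta>0$. There is a constant $C$ such that, for all large $d$, the following holds with probability at least $1-\eta$. Outside a set of measure at most $e^{-d/C}$, each point $x$ is reached at time $t$ by exactly one particle. Let $U(x)$ be its velocity, with $U=0$ on the exceptional set. Then every Leray solution satisfies}
\begin{equation}
\|v(t)-U\|^2\le C.
\label{main}
\end{equation}
\emph{Moreover, for $\lambda\ge0$ and $h\in C^1$, the limits}
\begin{gather}
\frac1d\|e^{\lambda\Delta}v(t)\|^2\to\int_0^tF(R_\lambda(s))\,ds,\label{spec}\\
\frac1d\Big(v(t),\int_0^th\,dW^{(m)}\Big)\to D_m\int_0^th(s)G(k;t,s)\,ds\label{resp}
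\end{gather}
\emph{hold in probability, uniformly over Leray solutions. The profile $R_\lambda$ solves $\partial_\lambda R_\lambda=4J[R_\lambda]$ with $R_0=R(t,\cdot)$, where $J[R_\lambda]$ is given by Eq.~(\ref{J}) for that profile. For $k^2=m$,}
\begin{equation}
-\frac{\ln G}{k^2}=\frac{R(t,s)}4+\frac12\int_0^t\kappa(s,r)^2F(R(t,r))\,dr.
\label{G}
\end{equation}

Equation (\ref{spec}) is the Laplace transform of the energy spectrum. At $\lambda=0$ it shows that $\|v\|^2$ is of order $d$, so the relative error in Eq.~(\ref{main}) is $\mathcal O(1/d)$. The correlation of the velocity with a white Gaussian force is the mean response, so $G$ is the response function.

The mechanism is as follows. Let $\xi(s;t,x)$ be the earlier position of the particle that arrives at $x$. The viscous term acting on a Fourier mode $e^{ik\cdot\xi}$ of the force produces the factor $\nu|\nabla\xi^Tk|^2$. At large $d$ this factor is close to $\nu Jk^2$ for most directions of $k$, and the growth (\ref{R}) of the smoothing length compensates it. The remaining error, including the pressure, has norm $\mathcal O(1)$. The Supplemental Material proves these statements and shows that the error is amplified only by a factor independent of $d$.

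\textbf{Theorem 2.} \emph{Equations (\ref{R}) and (\ref{J}) have a unique solution for all $t$, with $J$ bounded on bounded time intervals. As $t\to\infty$, $R(t,t-\tau)$ converges for each $\tau$ to the solution of}
\begin{equation}
R''=4\tau F(R),\qquad R(0)=0,\quad R'(0)=4\nu.
\label{EF}
\end{equation}

The proof, which uses a Lyapunov functional, is in the End Matter. Since $R(t,t-\tau)\ge4\nu\tau$, we may pass to the limit in Eq.~(\ref{G}), where $\kappa$ becomes the smaller of the two time lags. Differentiating three times and using Eq.~(\ref{EF}) gives
\begin{equation}
k^{-2}\,\partial_\tau^3\ln G(k,\tau)=F(R(\tau)).
\label{third}
\end{equation}
Sweeping by large eddies contributes a term proportional to $k^2\tau^2$ to $\ln G$, so it drops out of this quantity.

\textit{Closed form for the exponent $\omega$.---} On a torus of side $2\pi L$ the same results hold with $m$ replaced by $m/L^2$. For $0<\varepsilon<2$, let $D_m$ be the integral of $Dk^{3-2\varepsilon}$ over $m-1<L^2k^2\le m$. Here $D=D_0S_d/(2\pi)^d$ is held fixed, and $S_d$ is the area of the unit sphere. As $L\to\infty$ and $M/L^2\to\infty$, the function $F$ converges from below to
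\begin{equation}
F(R)=c_\varepsilon R^{\varepsilon-2},\qquad c_\varepsilon=2^{1-\varepsilon}\Gamma(2-\varepsilon)D.
\label{power}
\end{equation}
For $\varepsilon=2$ we put a fixed weight $c_2$ in the first shell, and $F$ converges to the constant $c_2$.

The solutions of Eq.~(\ref{EF}) converge as well. Indeed, $R\ge4\nu\tau$ gives $0\le R''\le C\tau^{\varepsilon-1}$, and hence compactness. For two solutions of the limiting equation, $\delta(\tau)=|R_1-R_2|/\tau$ obeys $\delta(\tau)\le C\int_0^\tau r^{\varepsilon-1}\delta(r)\,dr$, so the limit is unique.

The RG predicts that squared lengths grow as $\tau^\sigma$, with $\sigma=3/(3-\varepsilon)$. A correction of relative size $k^\omega$ then decays as $\tau^{-\sigma\omega/2}$. We therefore set $\ell=\ln\tau$ and
\begin{equation}
R=A\tau^\sigma z(\ell),\qquad\sigma(\sigma-1)A^{3-\varepsilon}=4c_\varepsilon.
\end{equation}
The amplitude $A$ does not depend on $\nu$.

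\textbf{Theorem 3.} \emph{For every $\nu>0$ and $0<\varepsilon\le2$, $z\to1$ as $\tau\to\infty$. The leading correction is a nonzero multiple of $\tau^{-\sigma\omega/2}$ (its real part if $\omega$ is complex), where}
\begin{equation}
\omega=1+\frac\varepsilon3-\frac13\sqrt{9-30\varepsilon+13\varepsilon^2}.
\label{omega}
\end{equation}
\emph{At the zeros of the square root there is an extra factor $\ln\tau$.}

\emph{Proof.} Equation (\ref{EF}) becomes
\begin{equation}
z''+(2\sigma-1)z'+\sigma(\sigma-1)(z-z^{\varepsilon-2})=0.
\label{osc}
\end{equation}
This describes damped motion in a convex potential that grows at infinity and has its minimum at $z=1$. The energy decreases, so $z$ and $z'$ are bounded for $\ell\ge0$. The bound $R\le C\tau^\sigma$ gives $R''\ge c\tau^{\sigma-2}$, which keeps $z$ away from zero. LaSalle's principle yields $(z,z')\to(1,0)$.

The linearized decay rates $\mu_\pm$ are the roots of $\mu^2-(2\sigma-1)\mu+3(\sigma-1)=0$. Substituting $\mu=\sigma\omega/2$ gives
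\begin{equation}
\omega^2-2\Big(1+\frac\varepsilon3\Big)\omega+4\varepsilon\Big(1-\frac\varepsilon3\Big)=0,
\label{quad}
\end{equation}
and $\mu_-$ corresponds to Eq.~(\ref{omega}).

It remains to show that this mode is present. The combination $\zeta=z'+\mu_+(z-1)$ satisfies
\[
\zeta'+\mu_-\zeta=\sigma(\sigma-1)\big[z^{\varepsilon-2}-1-(\varepsilon-2)(z-1)\big].
\]
The right side is nonnegative and is $\mathcal O((z-1)^2)$, so $e^{\mu_-\ell}\zeta$ has a finite limit. If the roots are real, then $\zeta\simeq(\mu_++1-\sigma)z>0$ as $\ell\to-\infty$, because $\mu_+\ge\sigma-\frac12$. Since $e^{\mu_-\ell}\zeta$ is nondecreasing, its limit is positive. If the roots are complex, $\zeta$ never vanishes and the right side is $\mathcal O(|\zeta|^2)$, so the limit is again nonzero. Integrating the definition of $\zeta$ completes the proof. \hfill$\square$

With $x=\varepsilon/3$, iteration of Eq.~(\ref{quad}) gives
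\[
\omega=6x+6x^2+30x^3+168x^4+1020x^5+6558x^6+\dots
\]
The first five terms are exactly those of Eq.~(\ref{five}). No diagrammatic input was used, so this is an independent check. All coefficients are integers, since $w=\omega/2$ solves $w=3x-3x^2-xw+w^2$. This accounts for the integer pattern noticed in Ref.~\cite{A26}. The $\varepsilon^6$ coefficient is $2186/243$, whereas Eq.~(\ref{pade}) gives $2168/243$.

\textit{Discussion.---} The square root in Eq.~(\ref{omega}) vanishes at $\varepsilon_\pm=(15\pm6\sqrt3)/13$, that is, near $0.354$ and $1.953$. The radius of convergence of the $\varepsilon$-expansion is $\varepsilon_-$. At that point $\omega$ meets the second root of Eq.~(\ref{quad}), which equals $2$ at $\varepsilon=0$. For $\varepsilon_-<\varepsilon<\varepsilon_+$ the two roots are complex conjugates with real part $1+\varepsilon/3$.

The fixed point $z=1$ stays real and attractive throughout. It changes from a node to a focus, with damped log-periodic corrections, and then back to a node. A flow in one real coupling cannot describe a focus, so the singularities found in Ref.~\cite{A26} signal the limits of that description. At $\varepsilon=2$ the solution is elementary, $R=4\nu\tau+\frac23c_2\tau^3$, and $\omega=4/3$.

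Theorems 1 and 2 exclude a competing nonperturbative state of the flow started from rest. They hold at arbitrary coupling and cover all Leray solutions, so possible singularities or nonuniqueness of these solutions cannot change the limit.

The order of limits matters: first $d\to\infty$, then $t\to\infty$, and then removal of the cutoffs. The constant in Eq.~(\ref{main}) is not shown to be uniform in time or Reynolds number. We therefore make no claim about the inertial range at fixed $d$, or about the Kolmogorov spectrum at $\varepsilon=2$. Nor have we studied stability against adding new terms to Eq.~(\ref{ns}). Finally, our $\omega$ is defined by the corrections to scaling of the response. Its equality with the derivative of the beta function is the usual RG identification, which a six-loop calculation could test further.

\onecolumngrid

\section*{End Matter}

Here we prove Theorem 2. A dot denotes $\partial_t$ at fixed $s$.

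\textit{Global existence.---} Let $\theta(t)$ be the spectral radius of $K$, which is the norm of the symmetric nonnegative kernel $b\kappa^2b$. Put $J_*(t)=\max_sJ(t,s)$. A positive solution of $J=1+KJ$ obeys $KJ\le(1-1/J_*)J$, so
\begin{equation}
J_*\ge(1-\theta)^{-1}.
\label{schur}
\end{equation}
While $\theta$ stays away from $1$, the function $J=(1-K)^{-1}1$ is bounded and is Lipschitz in $R$ for the uniform norm. The equation $R(t,s)=4\nu\int_s^tJ(t',s)\,dt'$ then has a unique solution by contraction.

Suppose that $\theta$ approaches $1$ along a sequence of times tending to a finite $t_*$. Since $b$ decreases with $t$ and $\kappa^2$ is Lipschitz, $\theta(t')\le\theta(t)+C(t'-t)$ for $t'>t$. Hence $1-\theta(t)\le C(t_*-t)$, and Eq.~(\ref{schur}) gives $\int^{t_*}J_*\,dt=\infty$. On the other hand, Eq.~(\ref{R}) implies the energy balance
\[
\frac d{dt}\int_0^tF(R)\,ds=F(0)-2\nu\int_0^tb^2J\,ds .
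\]
Together with $J_*\le1+t^2\int_0^tb^2J\,ds$, it makes $J_*$ integrable. This contradiction proves global existence.

Equation (\ref{J}) also shows that $J$ is $C^1$ and nonincreasing in $s$. It follows that $R(t,s)$ is nondecreasing in $t$ and nonincreasing in $s$, and that its mixed derivative is continuous.

\textit{Relaxation.---} Let $\bar R(\tau)$ solve Eq.~(\ref{EF}), evaluated at $\tau=t-s$ unless indicated otherwise. Put $h=F(R)-F(\bar R)$. Equations (\ref{R}) and (\ref{J}), and an integration by parts in Eq.~(\ref{EF}), give
\[
\dot R=4\nu-2\int_0^t\kappa(s,r)^2\,\partial_tF(R(t,r))\,dr,\qquad
\bar R'(\tau)=4\nu-2\int_0^\infty\min(\tau,r)^2\,\partial_rF(\bar R(r))\,dr.
\]
Subtracting, we find $\dot R-\bar R'=-2\int_0^t\kappa^2\dot h\,dr-2\tau^2F(\bar R(t))$. Now define
\[
H(t)=\int_0^tds\int_{\bar R}^{R}\big[F(\bar R)-F(\rho)\big]d\rho-\int_0^t\!\!\int_0^t\kappa(s,r)^2h(s)h(r)\,ds\,dr .
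\]
When $H$ is differentiated, the boundary terms vanish and the terms containing $\dot h$ cancel:
\begin{equation}
\dot H=-\int_0^t\bar R'\big[F(R)-F(\bar R)-F'(\bar R)(R-\bar R)\big]ds-2\int_0^t\!\!\int_0^t\kappa\,hh\,ds\,dr+2F(\bar R(t))\int_0^t\tau^2h\,ds .
\label{H}
\end{equation}

Both $R$ and $\bar R$ are at least $4\nu\tau$, so $|h|\le F(4\nu\tau)$ decays exponentially in $\tau$. Thus $H$ is bounded below, and the last term in Eq.~(\ref{H}) is integrable in $t$. The first two terms are nonpositive, because $F$ is convex and $\kappa$ is a Brownian covariance kernel. The first term is therefore integrable in $t$.

Since $\bar R'\ge4\nu$ and $F$ is strictly convex, $R(t_0+t,t_0+s)\to\bar R(t-s)$ in measure on compact sets as $t_0\to\infty$. Monotonicity in each argument and continuity of $\bar R$ make the convergence pointwise. \hfill$\square$

\clearpage
\begin{center}\textbf{Supplemental Material: Proof of Theorem 1}\end{center}

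We first control the particle map $y\mapsto X_t(y)$ and its inverse. We then turn the particle velocities into a smooth approximate solution and compare it with an arbitrary Leray solution.

\section*{Conventions}

Times lie in a fixed interval $[0,T]$. Constants $C,c>0$ are independent of $d$ and $t$. We write $|\cdot|$ for the Euclidean or operator norm, $|\cdot|_2$ for the Hilbert--Schmidt norm, and $\|\cdot\|_p$ for the $L^p$ norm over the noise. Gradients are $(\nabla u)_{ij}=\partial_ju_i$, and $\|\nabla u\|^2=\int|\nabla u|_2^2$. A quantity is \emph{negligible} if it is $\mathcal O(e^{-cd})$. By the Cauchy--Schwarz inequality, a variable with polynomially bounded moments contributes negligibly on an event of negligible probability.

By Theorem 2, $1\le J\le J_*$ on $[0,T]$ and $KJ\le(1-1/J_*)J$. In particular, $(1-K)^{-1}$ is bounded on $L^\infty$.

Put $d\widetilde W_s=e^{R(t,s)\Delta/4}dW_s$. The field $W$ is a finite Fourier sum with Brownian coefficients. Integrals of $C^1$ functions against these coefficients are defined pathwise by parts, and they agree with It\^o integrals for adapted integrands. The particle trajectories are smooth in $y$.

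For fixed $y$, the martingales $\int\nabla^jd\widetilde W_s(X_s)$, $j=0,1,2$, have deterministic covariations by translation invariance. They are therefore jointly Gaussian. The components of $V$ are independent, with variance rate $F(R)$. The shell average of $k_ik_j$ is $m\delta_{ij}/d$, so the gradient martingale $\Gamma$ and the matrices $Y=\nabla_yX$, $Z=\nabla_yV$ satisfy
\begin{equation}
d\Gamma=d^{-1/2}b\,dB,\qquad dY=Z\,ds,\qquad dZ=d\Gamma\,Y,
\label{lin}
\end{equation}
where $B$ is a matrix of independent standard Brownian motions. Since $C_m$ is even, $\Gamma$ is independent of the Hessian martingale.

Let $\Pi_s$ be the $2d\times2d$ fundamental matrix of Eq.~(\ref{lin}), and set
\[
A_s=Y_sY_t^{-1},\qquad\vartheta=\tr(Z_tY_t^{-1}),\qquad\Xi=|Y_t^{-1}|+\sup_s\big(|\Pi_s|+|\Pi_s^{-1}|\big).
\]
For a matrix function of $y$, let $|\nabla^jY|_*$ be the supremum of $|\partial_{e_1}\cdots\partial_{e_j}Y|_2$ over unit vectors $e_i$.

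\section*{Moment bounds}

\textbf{Lemma 1.} \emph{Let $p$ be a fixed multiple of $d$. At fixed $(t,y)$, the quantities $\sup_s|\Pi_s^{\pm1}|$, $d^{-1/2}|V_t|$, $|\nabla^jY_t|_*$ and $|\nabla^jZ_t|_*$, $j=1,2$, are bounded in $L^p$. If the final time and its profile are changed from $t$ to $t'$, then $X_t,V_t,Y_t,Z_t$ and these derivatives change by at most $C\sqrt d\,|t-t'|^{1/2}$ in $L^p$.}

\emph{Proof.} Suppose that the $d$ rows of a martingale $S$ obey $dS_i=\Sigma\,dB_i$, with independent Brownian motions $B_i$ and a common adapted coefficient $\Sigma$. The It\^o drift of $|S|_2^p$ is at most $\frac p2(d+p-2)|S|_2^{p-2}|\Sigma|_2^2$. The H\"older and Doob inequalities give
\begin{equation}
\big\|\sup_s|S_s|_2\big\|_p^2\le C(d+p)\int\big\||\Sigma|_2\big\|_p^2\,ds .
\label{mart}
\end{equation}
This bounds $V$. For $dS=d\Gamma\,a$ we have $|\Sigma|_2^2=b^2|a|_2^2/d$, so Gronwall's inequality bounds $\Pi e$ for each fixed unit vector $e$. The operator norm is at most twice the maximum over a net of $5^{2d}$ vectors. Taking this maximum costs only a factor $5^{2d/p}$ in $L^p$. The transpose of $\Pi^{-1}$ obeys an equation of the same type.

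Directional derivatives of $(Y,Z)$ obey Eq.~(\ref{lin}) with sources $\nabla^ld\widetilde W[N,a_2,\dots,a_l]$, $l\ge2$. The matrix $N$ and the vectors $a_i$ are derivatives of $X$ of lower order. Averaging over a shell gives
\[
|\Sigma|_2^2\le C\Big\langle|N^Tk|^2\prod_i(k\cdot a_i)^2\Big\rangle_k\le\frac Cd|N|^2\prod_i|a_i|^2.
\]
Induction, H\"older's inequality and nets for the directions now bound the derivatives.

For the last claim, differentiate along the linear interpolation between the two profiles. This inserts a factor $\mathcal O(|t-t'|)\Delta$ into the noise. By Eq.~(\ref{mart}), the variation of $X$ is $\mathcal O(\sqrt d\,|t-t'|)$. The equations for the higher variations are linear in the lower ones and give the same bound. Moving the endpoint contributes $\mathcal O(\sqrt d\,|t-t'|^{1/2})$, again by Eq.~(\ref{mart}). \hfill$\square$

\section*{The Jacobian of the particle map}

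\textbf{Lemma 2.} \emph{There are constants $C_0,\alpha>0$ such that, at fixed $(t,y)$ and for large $d$:}

(a) $\E\det Y_t=1$ \emph{and} $\E(\det Y_t)^2\le C$;

(b) \emph{the events $\Xi>C_0$ and $\det Y_t\le0$ have negligible probability;}

(c) \emph{the event $|\vartheta|>\sqrt d$ has negligible probability, and} $\E[e^{\alpha\vartheta^2};|\vartheta|\le\sqrt d]\le C$;

(d) $\E\big[((A_sA_s^T)_{jj}-J(t,s))^4;\,\Xi\le C_0\big]\le C/d^2$ \emph{for all $s$ and $j$.}

\emph{Proof.} We begin by discretizing time. Let $s_l=lt/N$ and write $\Gamma_{s_{l+1}}-\Gamma_{s_l}=\beta_lH_l$. The $H_l$ are independent real Gaussian matrices with independent entries of variance $1/d$. Define
\[
Y_s^N=1+\sum_l(s-s_l)_+\beta_lH_lY^N_{s_l}.
\]
Equation (\ref{mart}) and the net argument give $\E|Y_t-Y_t^N|\le C/N$ uniformly in $d$. Let $\kappa_{ll'}=\kappa(s_l,s_{l'})$ and $(K_N)_{ll'}=\kappa_{ll'}^2\beta_{l'}^2$. For large $N$, we have $K_NJ\le(1-1/(2J_*))J$ and $\tr K_N\le C$.

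(a) The map $y\mapsto X_t(y)$ is homotopic to the identity, so $\int\det Y_t\,dy=1$. Translation invariance gives the first claim.

We have $\kappa(s,r)=(t-r)-(s-r)_+$. The first term has rank one and the second is strictly triangular, so Sylvester's identity gives
\[
\det Y_t^N=\det\big[1+\operatorname{diag}(\beta_lH_l)(\kappa\otimes1)\big].
\]
Write its square as an integral over two Grassmann fields $\eta^1,\eta^2$. Averaging over $H_l$ produces the quartic term $-\sum_l(\beta_l^2/d)(\bar\eta_l^1\cdot\bar\eta_l^2)\,((\kappa\eta^1)_l\cdot(\kappa\eta^2)_l)$. Decouple it with independent complex Gaussians $\varphi_l$ of variance $\beta_l^2/d$. The $d$ components then factorize. With $\varphi=\operatorname{diag}(\varphi_l)$,
\[
\E(\det Y_t^N)^2=\E\det(1+\varphi\kappa\bar\varphi\kappa)^d\le\E\exp\Big(d\sum_{l,l'}\kappa_{ll'}^2\varphi_l\bar\varphi_{l'}\Big)=\frac1{\det(1-K_N)}\le C.
\]
The first inequality is $\det(1+QQ^*)\le e^{\tr QQ^*}$ for $Q=\kappa^{1/2}\varphi\kappa^{1/2}$. Fatou's lemma gives (a) as $N\to\infty$.

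(b) We use Schultz's theorem~\cite{Schultz}. As $d\to\infty$, the norm of any fixed polynomial in the $H_l$ and their transposes converges to the norm of that polynomial in free circular elements $c_l$ and their adjoints.

For these elements, solve $A_l=1-\sum_{l'}\kappa_{ll'}\beta_{l'}c_{l'}A_{l'}$ by iteration. The $n$th term is a combination of words $c_{l_1}\cdots c_{l_n}$, and the squares of its coefficients sum to $(K_N^n1)_l$. Its norm is at most $(n+1)(K_N^n1)_l^{1/2}$. This is the Haagerup--Bo\.zejko inequality~\cite{BS}. It follows by writing $c_l=a_l^\dagger+\tilde a_l$ on the full Fock space, where $\tilde a_la_{l'}^\dagger=0$, and splitting each word into its $n+1$ normally ordered terms.

The series therefore converges, with a bound independent of $N$. The forward recursion gives $A_l=Y^N_{s_l}A_0$ and $Y_t^NA_0=1$. By Schultz's theorem, the least singular value of $Y_t^N$ exceeds a constant $c$, independent of $N$, with probability tending to one. This is uniform in $t$, since the polynomial depends continuously on finitely many bounded parameters. Fix a large $N$ and apply Lemma 1. We obtain $\Xi\le C_0-1$ with probability at least $1/2$.

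Next, shift $B$ in a Cameron--Martin direction of unit norm. By variation of constants, $\Pi^{\pm1}$, $Y_t^{-1}$ and $A$ change in Hilbert--Schmidt norm at a rate at most $C\Xi^Cd^{-1/2}$. Hence $\min(\Xi,C_0+1)$ is $Cd^{-1/2}$-Lipschitz in the noise. Gaussian concentration shows that $\Xi>C_0$ has negligible probability.

Let $\psi$ be a Lipschitz function of $\Xi$ that equals $1$ below $C_0$ and $0$ above $C_0+1$. Then $\psi\operatorname{sgn}\det Y_t$ is also $Cd^{-1/2}$-Lipschitz, so one of the two signs has negligible probability. By (a), the positive sign has probability at least $1/C$. This proves (b).

(c), (d) For a source $e$, variation of constants solves the boundary-value problem
\begin{equation}
a(s)=-\int_0^t\kappa(s,r)\,(d\Gamma\,a+de)
\label{bvp}
\end{equation}
in the form
\begin{equation}
a(s)=-\int_0^t\mathcal G(s,r)\,de(r),\qquad\int_0^t(d\Gamma\,a+de)=\int_0^t\mathcal G_1(r)\,de(r).
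\label{green}
\end{equation}
The kernels depend only on $\Gamma$ and have norms at most $C\Xi^4$. Since $A_s=1-\int\kappa(s,r)\,d\Gamma_rA_r$, the Malliavin derivative with respect to $B_{ij}$ is
\[
D_r^{ij}A_s=-d^{-1/2}b(r)\,\mathcal G(s,r)E_{ij}A_r,
\]
where $E_{ij}$ is a matrix unit. For a deterministic Lipschitz function $h$, Gaussian integration by parts~\cite{Nualart} gives
\[
\psi\int h\,d\Gamma A=S-\frac\psi d\int hb^2\,\mathcal G(r,r)^TA_r\,dr .
\]
Here $S$ is the Skorokhod integral, and we omit terms containing $D\psi$, which are negligible. The last term has operator norm $\mathcal O(1/d)$. Also $\E S=0$, and
\[
\E|S|_2^2=\int h^2b^2\,\E\psi^2|A_r|_2^2\,dr+\mathcal O(1),
\]
because the correction to the It\^o isometry is bounded by $Cd^{-2}\iint\E\psi^2|\mathcal G|_2^2|A|_2^2$.

Taking $h=1$ gives $\E\psi\vartheta=\mathcal O(1)$. On the support of $\psi$ we have $|D\vartheta|\le C$, so the Gaussian Poincar\'e inequality bounds the variance of $\psi\vartheta$. Now clip $\vartheta$ at $\pm2\sqrt d$ and multiply by $\psi$. The result is $C$-Lipschitz and has bounded mean. Gaussian concentration and (b) give (c).

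Taking $h=\kappa(s,\cdot)$ shows that $j(s)=d^{-1}\E\psi^2|A_s|_2^2$ satisfies $j=1+Kj+\mathcal O(1/d)$. Thus $j=J+\mathcal O(1/d)$. By permutation symmetry, each $\psi^2(A_sA_s^T)_{jj}$ has mean $j(s)$. It is $Cd^{-1/2}$-Lipschitz, and concentration gives (d). \hfill$\square$

\section*{Construction of the comparison field}

Fix a large $C_1$. Call a label $(t,y)$ \emph{good} if the following hold:
\begin{enumerate}
\item $y$ is the only preimage of $X_t(y)$, and $|Y_t^{-1}|\le C_1$ and $|\vartheta|\le\sqrt d$ at $y$.
\item On the unit ball about $y$, the quantities $d^{-1/2}|V_t|$, $|Y_t|$, $|Z_t|$, $|\nabla Y_t|_*$ and $|\nabla Z_t|_*$ are at most $C_1$.
\item On that ball, changing the final time by at most $d^{-4}$ changes $X,V,Y,Z$ by at most $1/d$.
\end{enumerate}
Let $\Omega$ be the set of points $(t,X_t(y))$ with good labels, and let $\Omega_t$ be its section at time $t$.

For $p\ge2d$, Morrey's inequality on a unit ball has a constant independent of $d$. Indeed, integrating along segments to a uniformly chosen point gives
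\[
\sup|f|\le\langle|f|\rangle+2\int_0^1\rho^{-d/p}d\rho\;\langle|\nabla f|^p\rangle^{1/p},
\]
where the brackets denote averages over the ball. Combine this with Lemma 1, dyadic chaining in time, and Markov's inequality at $p=2d$. It follows that conditions 2 and 3 fail with negligible probability.

The area formula and Lemma 2(a) transfer estimates from labels to positions. For any random $\phi\ge0$,
\begin{equation}
\E\int\sum_{y:X_t(y)=x}\phi(y)\,dx=\E\int\phi\,|\det Y_t|\,dy\le C\sup_y\|\phi(y)\|_2 .
\label{area}
\end{equation}
The particle map has degree one. So every $x$ has a preimage, and a regular value with several preimages has one with $\det Y_t<0$. By Lemma 2 and Eq.~(\ref{area}), the complement of $\Omega_t$ has negligible expected measure.

Use the distance $|x-x'|+d^4|t-t'|$ in space-time. By the contraction proof of the inverse function theorem, the inverse map extends from each point of $\Omega$ to a ball of radius $3c_0$, with $c_0$ independent of $d$. If two balls of radius $c_0$ meet, both extensions are defined on either ball. They agree at its center by condition 1, and hence throughout that ball.

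We thus obtain a single inverse branch $y(t,x)$ on the $c_0$-neighborhood of $\Omega$. There $u_0(t,x)=V_t(y(t,x))$ satisfies
\begin{equation}
|Y_t^{-1}|\le2C_1,\qquad|u_0|\le C\sqrt d,\qquad|\nabla u_0|\le C,\qquad|\nabla\cdot u_0|\le C\sqrt d .
\label{local}
\end{equation}
The last bound uses $\nabla\cdot u_0=\vartheta$, $|\tr Q|\le\sqrt d\,|Q|_2$, and conditions 1--3.

By mollifying a function of the distance to $\Omega$, choose a smooth cutoff $0\le\chi\le1$ that is supported in this neighborhood and equals $1$ near $\Omega$. It can be taken to satisfy $|\nabla\chi|\le C$ and $|\partial_t\chi|+|\Delta\chi|\le d^C$. Define
\[
u=\chi u_0+(1-\chi)W,\qquad\mathcal R=\partial_t(u-W)+u\cdot\nabla u-\nu\Delta u,\qquad\Theta=\nabla\cdot u .
\]

\textbf{Lemma 3.} \emph{The field $u-W$ is $C^1$ in time and vanishes at $t=0$. For every fixed $\beta$ and some $\alpha>0$,}
\[
\E\|\mathcal R\|^2\le C,\qquad\E\int e^{\beta|\nabla u|}\,dx\le C_\beta,\qquad\E\int e^{\alpha\Theta^2}dx\le C .
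\]

\emph{Proof.} On $\Omega_t$, the exponential bounds follow from Eqs.~(\ref{area}) and (\ref{local}) and Lemma 2(c). Off $\Omega_t$ we have
\[
|\nabla u|\le C(\sqrt d+|W|)+|\nabla W|,\qquad|\Theta|\le C(\sqrt d+|W|)+|\nabla\cdot W|.
\]
The corresponding exponentials have second moments at most $e^{C_\beta\sqrt d}$ and $e^{C\alpha d}$. For small $\alpha$, the negligible measure of this region dominates both.

To estimate the residual, put $\xi(s)=X_s(y(t,x))$. Then $\nabla\xi(s)=A_s$, and
\begin{equation}
\xi(s)=x-\int_0^t\kappa(s,r)\,d\widetilde W_r(\xi(r)),\qquad u_0=\int_0^td\widetilde W_r(\xi(r)).
\label{path}
\end{equation}
The Fourier coefficients in the integrands for $\xi-x$ and $u_0-W$ vanish at $r=t$. These fields are therefore $C^1$ in $t$, and differentiation produces no boundary terms.

Let $\mathcal L=\partial_t+u_0\cdot\nabla-\nu\Delta$ and $a=\mathcal L\xi$. By Eq.~(\ref{R}),
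\[
\mathcal L\,e^{ik\cdot\xi-k^2R/4}=\big(ik\cdot a-\nu\,k^TQk\big)e^{ik\cdot\xi-k^2R/4},\qquad Q=J\,1-AA^T .
\]
Hence $\mathcal L[d\widetilde W(\xi)]=d\Gamma\,a+de$, where $de=\nu\sum_{j,l}Q_{jl}\,\partial_j\partial_l\,d\widetilde W(\xi)$.

Apply $\mathcal L$ to Eq.~(\ref{path}). The term $\mathcal Lx=u_0$ cancels the term produced by $\partial_t\kappa=1$, so $a$ solves Eq.~(\ref{bvp}). By Eq.~(\ref{green}), the residual of $u_0$ is
\[
\mathcal R_0=\int_0^t\mathcal G_1(r)\,de(r).
\]

At a fixed label, $\mathcal G_1$, $Q$ and $\det Y_t$ depend only on $\Gamma$, which is independent of the Hessian martingale. Conditionally on $\Gamma$, therefore, $\mathcal R_0$ is a Wiener integral. The shells are symmetric under sign changes and permutations of coordinates, so
\[
\big\langle(k^TQk)^2\big\rangle_k\le\frac{m^2}d\sum_jQ_{jj}^2+\frac{2m^2}{d(d-1)}|Q|_2^2 .
\]
It follows that
\[
\E\big[|\mathcal R_0|^2\,\big|\,\Gamma\big]\le C\,\Xi^C\int_0^t\Big(1+\sum_jQ_{jj}^2\Big)dr .
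\]
By Lemmas 1, 2(b) and 2(d), the right side is bounded in $L^2$ on the event $|Y_t^{-1}|\le2C_1$. Conditioning inside Eq.~(\ref{area}) gives $\E\|\chi\mathcal R_0\|^2\le C$.

Finally, $\mathcal R-\chi\mathcal R_0$ vanishes on $\Omega_t$. Elsewhere it is bounded by $d^C(1+|W|+|\nabla W|+|\Delta W|)^2$, so its contribution is negligible. \hfill$\square$

\section*{Stability of Leray solutions}

Let $\tilde u=Pu$ and $q=u-\tilde u=-\int_0^\infty\nabla e^{s\Delta}\Theta\,ds$. Since $\nabla q$ is symmetric,
\[
u\cdot\nabla u-\tilde u\cdot\nabla\tilde u=(\nabla u-\nabla u^T)q+\nabla\big(q\cdot\tilde u+\tfrac12|q|^2\big).
\]
Thus $\tilde u$ solves Eq.~(\ref{ns}) with the additional force $P\tilde{\mathcal R}$, where $\tilde{\mathcal R}=\mathcal R-(\nabla u-\nabla u^T)q$. For any Leray solution, the difference $w=v-\tilde u$ satisfies the weak--strong inequality
\begin{equation}
\tfrac12\|w(t)\|^2+\nu\int_0^t\|\nabla w\|^2\le-\int_0^t\big(w\cdot\nabla\tilde u+\tilde{\mathcal R},\,w\big).
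\label{ws}
\end{equation}
It is obtained by combining the energy inequality with the weak formulation tested against $P(u-W)$. The argument is pathwise, so $u$ need not be adapted.

We need two estimates whose constants do not depend on $d$. First, the logarithmic Sobolev inequality on the circle tensorizes to $\operatorname{Ent}(f^2)\le2\|\nabla f\|^2$ on the torus~\cite{BGL}. With the variational formula for entropy, it gives, for any function $\phi$,
\begin{equation}
\int\phi\,|w|^2\le2\|\nabla w\|^2+\|w\|^2\ln\int e^\phi .
\label{lsi}
\end{equation}
This lets viscosity control the rare regions in which $\nabla u$ is large.

Second, for $j=1,2$,
\begin{equation}
|\nabla^je^{s\Delta}\Theta|\le Cs^{-j/2}e^{-s/2}\,(e^{s\Delta}\Theta^2)^{1/2}.
\label{heat}
\end{equation}
To prove this, let $p_s$ be the heat kernel on the circle. Differentiating the product kernel along a unit vector $e$ inserts the factor
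\[
\sum_ie_i\frac{p_s'}{p_s}(x_i)\qquad\text{or}\qquad\sum_{i\ne l}e_ie_l\frac{p_s'}{p_s}(x_i)\frac{p_s'}{p_s}(x_l)+\sum_ie_i^2\frac{p_s''}{p_s}(x_i).
\]
Under the product kernel the coordinates are independent. Each ratio $p_s^{(j)}/p_s$ has mean zero and variance at most $Cs^{-j}e^{-s}$. The Cauchy--Schwarz inequality now gives Eq.~(\ref{heat}).

Split $q=q_1+q_2$ at $s=s_0$ in its defining integral. Equation (\ref{heat}) gives
\[
|q|^2\le CS_0,\qquad|q_1|^2\le Cs_0S_1,\qquad|\nabla q_2|^2\le C(s_0)S_2,
\]
where each $S_i$ is an average of $e^{s\Delta}\Theta^2$ over $s$ with a probability weight. By Jensen's inequality, $\int e^{\alpha S_i}\le\int e^{\alpha\Theta^2}$. Lemma 3 then yields $\E\int|q|^4\le C$ and $\E\|\tilde{\mathcal R}\|^2\le C$.

Since $\nabla\cdot w=0$, the term containing $q_1$ can be integrated by parts:
\[
|(w\cdot\nabla\tilde u,w)|\le\int\big(|\nabla u|+|\nabla q_2|\big)|w|^2+\frac\nu8\|\nabla w\|^2+\frac2\nu\int|q_1|^2|w|^2 .
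\]
Apply Eq.~(\ref{lsi}) with $\phi=\beta|\nabla u|$, $\alpha S_1$ and $\alpha S_2$. Choose $\beta$ large and $s_0$ small, and use $|\nabla q_2|\le\delta S_2+C$ with $\delta$ small. This gives
\[
|(w\cdot\nabla\tilde u,w)|\le\frac\nu2\|\nabla w\|^2+C\gamma(t)\|w\|^2,\qquad\gamma=1+\ln\int e^{\beta|\nabla u|}+\ln\int e^{\alpha\Theta^2}.
\]
Gronwall's inequality in Eq.~(\ref{ws}) now gives
\[
\sup_{t\le T}\|w(t)\|^2\le\exp\Big(C\int_0^T\gamma\,dt\Big)\int_0^T\|\tilde{\mathcal R}\|^2dt .
\]
Both integrals are independent of the choice of $v$ and have bounded expectations. Also $\E\|q(t)\|^2\le C$. Take the exceptional set in Theorem 1 to be the complement of $\Omega_t$. Then $\E\|u(t)-U\|^2$ is negligible, and Markov's inequality proves Eq.~(\ref{main}).

\section*{Energy spectrum and response function}

By Eq.~(\ref{main}), we may replace $v$ by $U$ in Eqs.~(\ref{spec}) and (\ref{resp}). By Eq.~(\ref{area}), a quantity that converges to a constant in $L^2$ at a fixed label has a spatial average over $\Omega_t$ converging to the same constant. In particular, $|V_t|^2/d\to\int_0^tF(R)\,ds$ proves Eq.~(\ref{spec}) for $\lambda=0$.

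For $\lambda>0$, keep $t$ fixed and repeat the construction with the profiles $R_\lambda$, treating $\lambda$ as the time variable. The kernel $K$ decreases with $\lambda$, so $J$ stays bounded and Lemmas 1 and 2 apply. The residual calculation in Lemma 3, with $\mathcal L=\partial_\lambda-\Delta$, gives fields $u_\lambda$ with $\E\|(\partial_\lambda-\Delta)u_\lambda\|^2\le C$. The heat semigroup is a contraction, so $\E\|u_\lambda-e^{\lambda\Delta}U\|^2\le C$. Since $\|u_\lambda\|^2/d\to\int_0^tF(R_\lambda)\,ds$, Eq.~(\ref{spec}) follows.

For Eq.~(\ref{resp}), fix a label and introduce the comoving fields
\[
\bar W_s^{(m)}(x)=\int_0^sdW_r^{(m)}(X_r+x).
\]
By L\'evy's characterization they have the same joint law as the $W^{(m)}$. The trajectory is determined by the processes $B^{(m)}=\bar W^{(m)}(0)$. The Gaussian fields $\bar W^{(m)}(x)-C_m(x)B^{(m)}$ are independent of these processes. Conditionally on the $B^{(m)}$, therefore,
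\[
\Big(\int_0^th\,dW^{(m)}\Big)(X_t)=\int_0^th(s)\,C_m(X_t-X_s)\,dB^{(m)}_s+N,
\]
where $N$ has independent centered components of bounded variance. Its contribution $V_t\cdot N/d$ tends to zero.

The vector $X_t-X_s=\int\kappa(s,r)\,dV_r$ has independent Gaussian components of variance $\varsigma(s)=\int_0^t\kappa(s,r)^2F(R)\,dr$. Thus $C_m(X_t-X_s)$ has mean $e^{-m\varsigma(s)/2}$. Two wave vectors drawn from a shell have disjoint supports with probability $1-\mathcal O(1/d)$. Hence this function and its $s$-derivative have variance $\mathcal O(1/d)$, and their higher moments are bounded.

Finally, $V_t\cdot B_s^{(m)}/d\to D_m\int_0^se^{-mR(t,r)/4}dr$. Integrating by parts in $s$ gives, in $L^2$,
\[
\frac1d\,V_t\cdot\Big(\int_0^th\,dW^{(m)}\Big)(X_t)\to D_m\int_0^th(s)\,e^{-mR(t,s)/4-m\varsigma(s)/2}\,ds .
\]
This proves Eqs.~(\ref{resp}) and (\ref{G}) and completes the proof of Theorem 1. \hfill$\square$

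\end{document}
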